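\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{{\mathbb{C}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\F}{{\mathbb{F}}}
\newcommand{\CD}{{\mathcal{D}}}
\newcommand{\CS}{{\mathcal{S}}}
\newcommand{\<}{{\langle}}
\renewcommand{\>}{{\rangle}}
\newcommand{\tens}{\otimes}
\newcommand{\id}{{\rm id}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\extd}{{\rm d}}
\newcommand{\dR}{{\rm dR}}
\newcommand{\eps}{\epsilon}
\newcommand{\und}{\underline}
\newcommand{\la}{{\triangleright}}
\newcommand{\rbiprod}{{\cdot\kern-.33em\triangleright\!\!\!<}}

\begin{document}

\title[De Rham Cohomology of Finite Groups]{Noncommutative de Rham Cohomology of Finite Groups}
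\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{noncommutative geometry, Hopf algebra, bicovariant calculus, de Rham cohomology, Nichols algebra, symmetric group, Hurwitz action, Chern--Weil theory}
\subjclass[2020]{Primary 58B32, 16T05, 20B30}

\begin{abstract}
We show that a connected strongly bicovariant exterior algebra with a volume form, over a finite-dimensional or cosemisimple complex Hopf algebra, has the de Rham cohomology of a product of odd spheres whose dimensions add up to the degree of the volume form. For the Woronowicz calculus on a finite group we relate these dimensions, by a Chern--Weil spectral sequence, to the numbers of braid orbits on tuples from the defining conjugacy class. For the transposition calculus on $S_N$ we construct Chern--Simons forms which embed $H^*(U(N-1))$ in the de Rham cohomology for every $N$. Together these results determine the cohomology in all degrees whenever the transposition calculus has a volume form: $S_3$, $S_4$ and $S_5$ have the cohomology of the compact Lie groups $U(2)$, $S(U(2)\times U(3))$ and $S(U(4)\times U(5))$. Up to isogeny these are the compact forms of the groups in the parametrisations of cubic, quartic and quintic rings, and their dimensions are the volume dimensions $4$, $12$ and $40$. The alternating group $A_4$ and the Frobenius group of order $20$ similarly give $U(3)$ and $U(4)$.
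\end{abstract}

\maketitle

\section{Introduction}

A finite group is a manifold of dimension zero, but once differential forms are no longer required to commute with functions it acquires a nontrivial de Rham complex. The construction is due to Woronowicz \cite{Wor} and makes sense on any Hopf algebra with bijective antipode. On a finite group $G$ the input is a conjugacy class $C$, which stands in for the Lie algebra. The output is a differential graded algebra $\Omega=\C(G)\rbiprod\Lambda$, in which the algebra $\Lambda$ of left-invariant forms is obtained by braided antisymmetrisation and is an example of a Nichols algebra. If $\Lambda$ is finite-dimensional then there is a volume form, and its degree plays the role of the dimension of the group.

The basic example is $S_N$ with its transpositions, where $\Lambda$ is a twisted version of the Nichols quotient of the Fomin--Kirillov algebra \cite{FK,Ma,MS,Ven}. For $N=2,3,4,5$ the volume form has degree $1,4,12,40$, and it has recently been shown that there is none for $N\ge6$ \cite{AAHLRV}. It is natural to ask what kind of $12$-dimensional or $40$-dimensional space one has found, and in the first place what its cohomology is. The Betti numbers of $S_3$ are $1,1,0,1,1$ \cite{MR}, groups of order at most $8$ were treated in \cite{CCDP}, there are computations in low degree for $A_4$, $S_4$ and $S_5$ \cite{NML,Ma}, and $H^1$ is known for all simply-laced Weyl groups \cite{MRi}. As far as we know the full cohomology of $S_4$ and $S_5$ has not been found before. The complex $\Omega(S_5)$ has dimension close to $10^9$. Our main result, Theorem~\ref{main}, answers the question. Combined with Example~\ref{others} it gives the following table, in which each cohomology ring is an exterior algebra on primitive generators.
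\[
\begin{array}{l|l|c|l|l}
G& C&\text{volume}&\text{degrees of generators}&\text{same cohomology as}\\ \hline
S_3&\text{2-cycles}&4&1,3&U(2)\\
S_4&\text{2- or 4-cycles}&12&1,3,3,5&S(U(2)\times U(3))\\
S_5&\text{2-cycles}&40&1,3,3,5,5,7,7,9&S(U(4)\times U(5))\\
A_4&\text{order 3}&9&1,3,5&U(3)\\
\F_5\rtimes\F_5^\times&\text{order 4}&16&1,3,5,7&U(4)
\end{array}
\]

Section~2 contains the general theory. Our starting point is the observation of Majid and Tao \cite{MT} that $\extd$ is a super-coderivation of the super-Hopf algebra $\Omega$ of \cite{Brz}, a property which they axiomatise under the name {\em strongly bicovariant}. We deduce that the cohomology is a super-Hopf algebra and that Stokes' theorem holds. This gives the analogue of Hopf's theorem on compact Lie groups (Theorem~\ref{hopf}): for a connected calculus with a volume form, the cohomology is an exterior algebra on odd generators whose degrees add up to the degree of the volume form. The result applies to the generalised calculi of \cite{MT} on any finite-dimensional or cosemisimple Hopf algebra. Poincar\'e duality on finite groups was obtained under certain assumptions in \cite{CCDP}, invariant integration of forms on quantum groups is studied in \cite{KMT}, and the cohomology of the standard calculi on matrix quantum groups in \cite{HS}.

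In Section~3 we specialise to finite groups and ask for the degrees of the generators. For a Lie group they can be read off from the invariant polynomials on the Lie algebra. We adapt Bott's approach \cite{Bott} to this fact and find that invariant polynomials of degree $k$ are replaced by orbits of $G$ and the braid group on $C^k$ (Proposition~\ref{weil}), with corrections coming from the failure of $\Lambda$ to be Koszul. Links between such orbits and the homology of Nichols algebras are familiar from \cite{ETW,KS}. Counting pairs is already enough for every line of the table other than $S_5$.

Section~4 treats the symmetric groups. We take the flat connections $\theta_1,\dots,\theta_N$ which were singled out in \cite{Ma} as analogues of the Dunkl elements of \cite{FK}. Their odd power sums turn out to be closed and orthogonal to exact invariant forms, and we compute their norms. It follows that $H^*(U(N-1))$ embeds in $H_\dR(S_N)$ for all $N$ (Theorem~\ref{unitary}), and this supplies the information missing for $S_5$. We end by comparing the Lie groups that appear with those in the parametrisation of rings of rank at most $5$ \cite{WY,Bha}. For $N\ge6$ we obtain this embedding and the first two cohomology groups, but not the whole cohomology. The Hilbert series and presentations of the finite-dimensional algebras $\Lambda$ are quoted from the literature, where some were found by computer. No further machine computation is needed.

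\section{Cohomology of a strongly bicovariant exterior algebra}

We work over $\C$ and $A$ denotes a Hopf algebra with bijective antipode. Following \cite[Definition~3.5]{MT}, a strongly bicovariant exterior algebra on $A$ is a graded super-Hopf algebra $\Omega=\bigoplus_{j\ge0}\Omega^j$ with $\Omega^0=A$, together with a super-derivation $\extd$ of degree $1$ such that $\extd^2=0$ and
\begin{equation}\label{coder}
\Delta\circ\extd=(\extd\tens\id+(-1)^{|\ |}\tens\extd)\circ\Delta .
\end{equation}
It is not assumed that $A$ and $\extd A$ generate $\Omega$. By \cite[Theorem~3.7]{MT} we have $\Omega=A\rbiprod\Lambda$, where the left-invariant forms $\Lambda$ make up a graded braided-super Hopf algebra in the category of right $A$-crossed modules, with $\Lambda^0=\C$. Writing $\und\Delta\eta=\eta^1\tens\eta^2$ for its coproduct and $\Delta_R\eta=\eta_0\tens\eta_1$ for the coaction,
\begin{equation}\label{coprod}
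\Delta(a\eta)=a_{(1)}(\eta^1)_0\tens a_{(2)}(\eta^1)_1\eta^2,\quad\forall a\in A,\ \eta\in\Lambda.
\end{equation}
The restriction of $\extd$ to $\Lambda$ is denoted $\delta$, and $H=H(\Omega,\extd)$ is the de Rham cohomology. The calculus is {\em connected} if $H^0=\C1$.

\subsection{Hopf algebra structure}

\begin{lemma}\label{invariant} If $\Omega$ is connected then $H$ is a graded super-Hopf algebra on which both coactions of $A$ are trivial. If in addition $A$ is cosemisimple then $H$ is computed by the subcomplex $\Lambda$, and also by the subcomplex of right-invariant elements of $\Lambda$.
\end{lemma}
\proof The product and, by (\ref{coder}), the coproduct of $\Omega$ are maps of complexes. By the K\"unneth formula $H$ is a graded super-bialgebra, and it has an antipode because $H^0=\C$. The projection $\Pi:\Omega\to A$ is a map of complexes if $A$ is given the zero differential, and the induced map $H\to A$ has image $\C1$. Hence $\Delta_L=(\Pi\tens\id)\Delta$ and $\Delta_R=(\id\tens\Pi)\Delta$ induce trivial coactions on $H$. For cosemisimple $A$, taking invariants is exact and therefore commutes with cohomology. \endproof

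We do not know in advance that $H$ is graded commutative, so we need the following form of the classical theorem of Hopf, cf.\ \cite{MM}.

\begin{lemma}\label{exterior} A finite-dimensional graded super-Hopf algebra $H$ with $H^0=\C$ is the exterior algebra on its space $P$ of primitive elements, and $P$ lies in odd degrees.
\end{lemma}
\proof Let $x\ne0$ be primitive of even degree and let $m$ be minimal with $x^m=0$. Then $\Delta x^m$ has the nonzero component $m\,x\tens x^{m-1}$, which is absurd. So $P$ is odd. The anticommutator of two odd primitives is an even primitive and hence vanishes. We obtain a super-Hopf algebra map $\bigwedge P\to H$, which is injective because it is injective on primitives.

Now let $J$ be the augmentation ideal of the dual of $H$. Then $\bigoplus_i J^i/J^{i+1}$ satisfies the hypotheses of the lemma and is generated by the primitive subspace $J/J^2=P^*$. By the first paragraph these generators anticommute. Hence $\dim H\le2^{\dim P}$ and our map is bijective. \endproof

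\subsection{Volume forms and Poincar\'e duality}

We say that $\Omega$ {\em has a volume form of degree $n$} if $\Lambda$ is finite-dimensional with top degree $n$. In this case $\dim\Lambda^n=1$ and the product $\Lambda^j\tens\Lambda^{n-j}\to\Lambda^n$ is a perfect pairing, as holds for any finite-dimensional connected graded braided Hopf algebra \cite{AG1}.

\begin{theorem}\label{hopf} Let $A$ be finite-dimensional or cosemisimple, and let $\Omega$ be a connected strongly bicovariant exterior algebra on $A$ with a volume form of degree $n$. Then $H$ is an exterior algebra on primitive generators of odd degrees $2d_1-1,\dots,2d_r-1$, and
\[ \sum_{i=1}^r(2d_i-1)=n.\]
\end{theorem}
\proof Under either hypothesis there is a nonzero $h\in A^*$ with $(\id\tens h)\Delta=h(\ )1$, and in the cosemisimple case we can take $h(1)=1$. Let $\lambda$ be a nonzero functional on $\Lambda^n$, extended by zero to the other degrees, and put $\int a\eta=h(a)\lambda(\eta)$. When we apply $\id\tens\int$ to (\ref{coprod}), only the term with $\eta^1=1$ survives. Hence $\int$ is a left integral,
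\[ \textstyle(\id\tens\int)\Delta\omega=(\int\omega)1,\quad\forall\omega\in\Omega.\]
Let $\phi=\int\circ\,\extd$ and apply $\id\tens\int$ to (\ref{coder}). The first term on the right gives a multiple of $\extd1=0$, so $((-1)^{|\ |}\tens\phi)\Delta\omega=\phi(\omega)1$. Applying $(-1)^{|\ |}$ to both sides, we see that $\phi$ is again a left integral. Left integrals on a super-Hopf algebra are unique up to scale, by Sullivan's theorem \cite{Sul} applied to its bosonisation by $\Z_2$. Since $\phi$ is supported in degree $n-1$ and $\int$ in degree $n$, we conclude that
\begin{equation}\label{stokes}\textstyle\int\extd\omega=0,\quad\forall\omega\in\Omega.\end{equation}

If $A$ is finite-dimensional then the pairing $\int\omega\omega'$ is perfect on $\Omega$, by the Larson--Sweedler theorem. If $A$ is cosemisimple then it is perfect on $\Lambda$, which computes $H$ by Lemma~\ref{invariant}. In both cases (\ref{stokes}) and the Leibniz rule identify a finite-dimensional complex computing $H$ with its dual, so $H^{j}\cong(H^{n-j})^*$. In particular $H$ is finite-dimensional with top degree exactly $n$. The result now follows from Lemmas~\ref{invariant} and~\ref{exterior}. \endproof

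We write $n_d$ for the number of generators of degree $2d-1$.

\section{Woronowicz calculi on finite groups}

Let $G$ be a finite group and $C\ne\{e\}$ a conjugacy class which generates $G$. The associated crossed module $\Lambda^1$ over $A=\C(G)$ has basis $\{e_a\}_{a\in C}$, with action and braiding
\[ g\la e_a=e_{gag^{-1}},\qquad\Psi(e_a\tens e_b)=e_{aba^{-1}}\tens e_a.\]
Let $[j,-\Psi]!$ be the braided antisymmetriser on $(\Lambda^1)^{\tens j}$, that is, the signed sum over all permutations of their lifts by means of reduced expressions. The Woronowicz calculus is given by
\[ \Lambda=B_-(\Lambda^1)=\bigoplus_j(\Lambda^1)^{\tens j}/\ker[j,-\Psi]!,\qquad\theta=\sum_{a\in C}e_a,\qquad\extd\omega=\theta\omega-(-1)^{|\omega|}\omega\theta.\]
It is strongly bicovariant \cite[Corollary~6.3]{MT}, and it is connected because $C$ generates $G$. We denote its cohomology by $H_\dR(G)$. By Lemma~\ref{invariant},
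\begin{equation}\label{biinv} H_\dR(G)=H(\Lambda,\delta)=H(\Lambda^G,\delta).\end{equation}

The graded dual $\Lambda^*$ is $B_-(\Lambda^{1*})$, and the transpose of $[j,-\Psi]!$ is the antisymmetriser of the transposed braiding \cite[Lemma~4.10 and its proof]{MT}. Since $\Psi$ is a permutation matrix, its transpose is $\Psi^{-1}$. Also $[j,-\Psi^{-1}]!=\pm\Psi_{w_0}^{-1}[j,-\Psi]!$, where $\Psi_{w_0}$ is the lift of the longest permutation, so the two antisymmetrisers have the same kernel. Thus $\Lambda^*\cong\Lambda$ as graded algebras with $G$-action, the dual basis element $f^a$ corresponding to $e_a$.

\subsection{Interior products}

We use the standard braided derivatives on a Nichols algebra, cf.\ \cite{MS,Ma,Baz}, in the following normalisation:
\[ D_a=(\id\tens f^a)\und\Delta,\qquad\partial_au=(-1)^{|u|-1}a^{-1}\la D_au,\quad\forall u\in\Lambda.\]

\begin{lemma}\label{contract} We have $\partial_ae_b=\delta_{a,b}$, $\partial_a^2=0$, $g\la\partial_au=\partial_{gag^{-1}}(g\la u)$ and
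\begin{gather}
\partial_a(uv)=(\partial_au)v+(-1)^{|u|}(a^{-1}\la u)\partial_av,\label{leibniz}\\
(\partial_a\delta+\delta\partial_a)u=u-a^{-1}\la u.\label{cartan}
\end{gather}
Moreover:
\begin{enumerate}
\item An element of positive degree killed by all $\partial_a$ is zero.
\item A graded subspace $\CD\subseteq\Lambda$ stable under $G$ and all $\partial_a$ obeys $\Delta\CD\subseteq\CD\tens\Omega$.
\item If $C$ consists of involutions then $e_a\mapsto\partial_a$ extends to a representation $u\mapsto\partial_u$ of $\Lambda$ on itself, and $\<u,v\>=\eps(\partial_uv)$ is a symmetric bilinear form on $\Lambda$.
\end{enumerate}
\end{lemma}
\proof Multiplicativity of $\und\Delta$ gives $D_a(uv)=uD_av+(-1)^{|v|}(D_au)(a\la v)$, which is equivalent to (\ref{leibniz}). Since $\theta$ is invariant and $\partial_a\theta=1$, we have
\[ \partial_a\delta u=u-\theta\partial_au-(-1)^{|u|}(\partial_au)\theta-a^{-1}\la u,\]
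which is (\ref{cartan}). Equivariance is clear. The $D_a$ are the actions of the generators $f^a$ of $\Lambda^*$. As $(f^a)^2=0$ and $a$ commutes with $D_a$, we get $\partial_a^2=0$. An element as in (1) is killed by all of $\Lambda^*$ in positive degree, so it is zero. A subspace as in (2) is a $\Lambda^*$-submodule, so $\und\Delta\CD\subseteq\CD\tens\Lambda$ and the claim follows from (\ref{coprod}).

For (3), iterating (\ref{leibniz}) shows that $\partial_{a_1}\cdots\partial_{a_j}v$, for a tensor $v$ of degree $j$, is the coefficient of $e_{a_j}\tens\cdots\tens e_{a_1}$ in $[j,-\Psi^{-1}]!\,v$. So on tensors the form has matrix $R\,[j,-\Psi^{-1}]!$, where $R$ reverses the order of the factors. For involutions $R\Psi_i^{-1}R=\Psi_{j-i}$. Hence this matrix equals $[j,-\Psi]!\,R$, which is its transpose. The form is therefore symmetric and descends to a nondegenerate form on $\Lambda$. If a tensor $u$ vanishes in $\Lambda$ then $\<w,\partial_uv\>=\<wu,v\>=0$ for all $v,w$, so $\partial_u=0$. \endproof

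This already gives the first two cohomology groups, whether or not there is a volume form. For simply-laced Weyl groups the statement about $H^1$ is in \cite{MRi}.

\begin{corollary}\label{whitehead} $H^1_\dR(G)=\C\theta$ and $H^2_\dR(G)=0$.
\end{corollary}
\proof By (\ref{cartan}) a closed element of $\Lambda^1$ is invariant, hence a multiple of $\theta$. The form $\theta$ is closed, and $\delta\Lambda^0=0$. If $\eta\in\Lambda^2$ is closed and invariant then $\partial_a\eta$ is closed by (\ref{cartan}), so $\partial_a\eta=c_a\theta$ for some scalar $c_a$. Then $c_a=\partial_a^2\eta=0$ for all $a$, so $\eta=0$. Now use (\ref{biinv}). \endproof

\subsection{Chern--Weil theory and braid orbits}

The braid group on $k$ strands acts on $C^k$ by the Hurwitz moves $(a,b)\mapsto(aba^{-1},a)$ in adjacent positions, and this action commutes with conjugation by $G$. We let $h_k$ be the number of orbits of the combined action. We write $\Ext^{s,j}$ for the part of $\Ext^s_\Lambda(\C,\C)$ of internal degree $j$, and recall the following facts about algebras generated in degree one \cite[Chapters~1--2]{PP}. The space $\Ext^{s,j}$ vanishes if $j<s$, and also if $s\le1$ and $j\ne s$. The space $\Ext^{2,j}$ is dual to the minimal relations of degree $j$. The space $\Ext^{k,k}$ is dual to the space of $k$-tensors lying in the quadratic relations in every pair of adjacent positions. Finally,
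\begin{equation}\label{euler}\sum_{s,j}(-1)^s\dim\Ext^{s,j}\,t^j=\Big(\sum_j\dim\Lambda^j\,t^j\Big)^{-1}.\end{equation}
In our case the quadratic relations are $\ker(\id-\Psi)$. Hence $\Ext^{k,k}$ has a basis indexed by the braid orbits in $C^k$ and permuted by $G$, and $\dim(\Ext^{k,k})^G=h_k$.

\begin{proposition}\label{weil} Suppose that $\Lambda$ is finite-dimensional and let $k\ge1$. If $\Ext^{s,j}=0$ whenever $s<j$ and $s+j\in\{2k,2k+1\}$, then $h_k$ is the coefficient of $q^k$ in
\[ \prod_{d\ge1}(1-q^d)^{-n_d}.\]
\end{proposition}
\proof Consider the cobar complex $\bigoplus_s\Omega^{\tens s}$ of the coalgebra $\Omega$ with trivial coefficients, bigraded by $s$ and the total form degree $j$. By (\ref{coder}) and $\extd1=0$, the coface maps commute with the tensor product differentials defined by $\extd$. We thus have a first quadrant double complex, whose total cohomology we denote by $T$.

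Taking cohomology first with respect to $\extd$ gives the cobar complex of $H_\dR(G)$. By Theorem~\ref{hopf}, the cohomology of the latter is a polynomial algebra with $n_d$ generators in bidegree $(1,2d-1)$. It lies in even total degree, so this spectral sequence degenerates and
\[ \sum_k\dim T^{2k}\,q^k=\prod_d(1-q^d)^{-n_d}.\]

Taking cobar cohomology first gives $\Ext_{\Omega^*}(\C,\C)$. By (\ref{coprod}) the algebra $\Omega^*$ is the cross product of $\Lambda^*\cong\Lambda$ by $\C G$. So the second spectral sequence has $E_1^{s,j}=(\Ext^{s,j})^G$, with differentials $E_r^{s,j}\to E_r^{s+1-r,j+r}$. By hypothesis $E_1^{k,k}$ is the only term of total degree $2k$, and there is none of total degree $2k+1$. A differential into $E_r^{k,k}$ would start at a term with $j<s$, which vanishes. Hence $\dim T^{2k}=h_k$. \endproof

For a compact connected Lie group, $T$ is the cohomology of the classifying space and the diagonal terms are the invariant polynomials \cite{Bott}. We shall need the first three cases of the proposition.

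\begin{corollary}\label{low} Suppose that $\Lambda$ is finite-dimensional. Then $n_1=1$. If $\Lambda$ has no minimal relations of degree $3$ then $n_2=h_2-1$. If $\Lambda$ is quadratic and $\Ext^{3,4}=0$ then also $n_3=h_3-h_2$.
\end{corollary}
\proof For $k=1$ the hypothesis of Proposition~\ref{weil} always holds, and $h_1=1$. For $k=2$ it concerns only $\Ext^{2,3}$, and for $k=3$ only $\Ext^{2,4}$, $\Ext^{2,5}$ and $\Ext^{3,4}$. Given $n_1=1$, the coefficients of $q^2$ and $q^3$ are $1+n_2$ and $1+n_2+n_3$. \endproof

\begin{example}\label{others} Our $\Lambda$ is the Nichols algebra of the rack $C$ with constant cocycle $-1$. The facts about it used in the following three cases can be found in \cite{AG2,GHV}.

(1) Let $G=A_4$ and let $C$ be a class of $3$-cycles. Then $\Lambda$ has dimension $72$, top degree $9$, and relations in degrees $2$ and $6$. Since $G$ is doubly transitive on $C$, we have $h_2=2$. So there is one generator in each of the degrees $1$ and $3$. By Theorem~\ref{hopf} the remaining degrees are at least $5$ and add up to $5$. Hence $H_\dR(A_4)\cong H^*(U(3))$.

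(2) Let $G=\F_5\rtimes\F_5^\times$ and let $C$ be a class of elements of order $4$. Then $\Lambda$ has dimension $1280$, top degree $16$, and relations in degrees $2$ and $4$. Again $G$ is doubly transitive on $C$, so $h_2=2$. The remaining degrees are odd, at least $5$, and add up to $12$, so they are $5$ and $7$. Hence $H_\dR(G)\cong H^*(U(4))$.

(3) Let $G=S_4$ and let $C$ be the class of $4$-cycles. Then $\Lambda$ is quadratic, of dimension $576$ and top degree $12$. Two $4$-cycles are equal, mutually inverse or noncommuting. Each of these types is a single $G$-orbit and is preserved by Hurwitz moves, so $h_2=3$. The degrees are therefore $1,3,3,5$.
\end{example}

\section{Cohomology of the symmetric groups}

We now take $G=S_N$, $N\ge2$, with $C$ the class of transpositions, and we write $e_{ij}=e_{ji}$ and $\partial_{ij}$ for the generator and the interior product attached to $(ij)$. The sums over orbits of $\Psi$ give the relations
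\begin{equation}\label{rels} e_{ij}^2=0,\qquad e_{ij}e_{kl}+e_{kl}e_{ij}=0,\qquad e_{ij}e_{jk}+e_{jk}e_{ki}+e_{ki}e_{ij}=0\end{equation}
for distinct $i,j,k,l$.

\subsection{Chern--Simons forms}

In this subsection $N$ is arbitrary. We define
\[ \theta_i=\sum_{j\ne i}e_{ij},\qquad\nabla_i=\partial_{\theta_i}=\sum_{j\ne i}\partial_{ij},\qquad p_m=\sum_{i=1}^N\theta_i^m\in\Lambda^G,\]
so that $p_0=N$ and $p_1=2\theta$. By (\ref{leibniz}), for distinct $i,j,l$,
\begin{equation}\label{power}\partial_{ij}\theta_i^m=\sum_{a+b=m-1}(-1)^a\theta_j^a\theta_i^b,\qquad\partial_{ij}\theta_l^m=0.\end{equation}
The elements $\theta_i$ were studied in \cite{Ma}. We include proofs of all the properties that we use.

\begin{lemma}\label{closed} We have $\theta_i\theta_j=-\theta_j\theta_i$ for $i\ne j$, and $\delta\theta_i=\theta_i^2$. The $p_m$ with $m>0$ even vanish. The $p_m$ with $m$ odd are closed, anticommute and square to zero. Moreover,
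\begin{equation}\label{nablap}\nabla_ip_{2k+1}=2(N-1-k)\theta_i^{2k}.\end{equation}
\end{lemma}
\proof In $\theta_i\theta_j+\theta_j\theta_i$, the terms involving equal or disjoint transpositions cancel by the first two relations in (\ref{rels}). For each $k\ne i,j$ there remain the six products of two distinct elements of $\{e_{ij},e_{jk},e_{ki}\}$, which add up to two instances of the third relation. So the $\theta_i$ anticommute. Since $\theta=\frac12\sum_j\theta_j$, it follows that $\delta\theta_i=\theta_i^2$, and hence that $\delta p_m=p_{m+1}$ for odd $m$.

By (\ref{power}) and anticommutativity,
\[ \partial_{ij}p_m=\sum_{a+b=m-1}\big((-1)^a+(-1)^{b+ab}\big)\theta_j^a\theta_i^b.\]
If $m>0$ is even then $a,b$ have opposite parities and every coefficient vanishes, so $p_m=0$ by Lemma~\ref{contract}(1). Consequently the odd power sums are closed, and $p_ap_b+p_bp_a=2p_{a+b}=0$ for odd $a,b$.

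If $m=2k+1$ then the coefficient is $2$ for even $a$ and $0$ for odd $a$. Now $\sum_{j\ne i}\theta_j^a$ equals $N-1$ for $a=0$, and equals $-\theta_i^a$ for each of the $k$ positive even values of $a$. Summing over $j\ne i$ gives (\ref{nablap}). \endproof

To show that these forms are not exact we prove that they are harmonic for the bilinear form of Lemma~\ref{contract}(3), and compute their norms.

\begin{lemma}\label{coclosed} If $m$ is odd and $u\in\Lambda^G$ then $\<p_m,\delta u\>=0$.
\end{lemma}
\proof We can assume that $u$ has degree $m-1$, and that $m\ge3$ since $\delta1=0$. Put $P_b=\partial_{p_b}=\sum_j\nabla_j^b$. By Lemma~\ref{contract}(3) these operators satisfy the relations of the $p_b$ in Lemma~\ref{closed}. As $u$ is invariant we have $(ij)\la\nabla_i^bu=\nabla_j^bu$, so (\ref{cartan}) gives
\[ (\nabla_i\delta+\delta\nabla_i)\nabla_i^bu=\sum_{j\ne i}(\nabla_i^bu-\nabla_j^bu)=N\nabla_i^bu-P_bu.\]
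For odd $m$ there is the telescoping identity
\[ \nabla_i^m\delta+\delta\nabla_i^m=\sum_{a+b=m-1}(-1)^a\nabla_i^a(\nabla_i\delta+\delta\nabla_i)\nabla_i^b.\]
We apply it to $u$, note that $\nabla_i^mu=0$ for reasons of degree, and sum over $i$. This gives
\[ P_m\delta u=NP_{m-1}u-\sum_{a+b=m-1}(-1)^aP_aP_bu.\]
Here $P_{m-1}=0$. The terms with $a,b$ even vanish since at least one of $a,b$ is positive. The terms with $a,b$ odd add up to zero by anticommutativity. \endproof

\begin{proposition}\label{norm} If $m<n$ are odd then $\partial_{p_m}p_n=0$. For all $k\ge0$,
\[ \<p_{2k+1},p_{2k+1}\>=2N(N-1-k)\prod_{j=1}^k(N-j)(N-1-j),\]
which is nonzero for $k\le N-2$.
\end{proposition}
\proof Fix $i$ and write $\xi=\theta_i$, $\nabla=\nabla_i$. By (\ref{power}), $\nabla\xi^m=\sum_{a=0}^{m-1}(-1)^a(p_a-\xi^a)\xi^{m-1-a}$. Since the positive even power sums vanish, for $j\ge1$ this reads
\begin{align}
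\nabla\xi^{2j}&=N\xi^{2j-1}-\sum_{k=0}^{j-1}p_{2k+1}\xi^{2j-2-2k},\label{even}\\
\nabla\xi^{2j-1}&=(N-1)\xi^{2j-2}-\sum_{k=0}^{j-2}p_{2k+1}\xi^{2j-3-2k}.\label{odd}
\end{align}
As $p_{2k+1}$ is invariant, (\ref{leibniz}) and (\ref{nablap}) give
\[ \nabla(p_{2k+1}v)=2(N-1-k)\xi^{2k}v-p_{2k+1}\nabla v,\quad\forall v\in\Lambda.\]
Applying $\nabla$ to (\ref{even}) and using (\ref{odd}) and (\ref{even}) again, we find
\begin{align*}
\nabla^2\xi^{2j}={}&N(N-1)\xi^{2j-2}-N\sum_{k=0}^{j-2}p_{2k+1}\xi^{2j-3-2k}-2\sum_{k=0}^{j-1}(N-1-k)\xi^{2j-2}\\
&+N\sum_{k=0}^{j-2}p_{2k+1}\xi^{2j-3-2k}-\sum_{k+l\le j-2}p_{2k+1}p_{2l+1}\xi^{2j-4-2k-2l}.
\end{align*}
The two sums linear in the $p$'s cancel, and the last sum vanishes by anticommutativity. What is left is
\[ \nabla^2\xi^{2j}=\big(N(N-1)-2j(N-1)+j(j-1)\big)\xi^{2j-2}=(N-j)(N-1-j)\xi^{2j-2}.\]
Together with (\ref{nablap}) this gives, for $0\le l\le k$,
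\[ \nabla_i^{2l+1}p_{2k+1}=2(N-1-k)\prod_{j=k-l+1}^k(N-j)(N-1-j)\ \theta_i^{2k-2l}.\]
On summing over $i$, the last factor becomes $p_{2k-2l}$. This is $0$ if $l<k$ and $N$ if $l=k$. \endproof

\begin{theorem}\label{unitary} For every $N\ge2$, the classes of $p_1,p_3,\dots,p_{2N-3}$ freely generate an exterior subalgebra of $H_\dR(S_N)$. Thus $H^*(U(N-1))$ embeds in $H_\dR(S_N)$ as a graded algebra.
\end{theorem}
\proof Write $H=H_\dR(S_N)$. For odd $m\le2N-3$ let $x_m\in H$ be the class of $p_m$, and let $\CS_m\subseteq H$ be the subalgebra generated by the $x_a$ with $a<m$. By Lemma~\ref{closed} and induction on $m$, it suffices to show that there is no homogeneous relation
\begin{equation}\label{relation} fx_m+g=0,\qquad f,g\in\CS_m,\quad f\ne0.\end{equation}

We first show that $x_m\notin\CS_m$. By (\ref{biinv}) and Lemma~\ref{coclosed}, $\<p_m,\ \>$ defines a functional on $H^m$. It is nonzero on $x_m$ by Proposition~\ref{norm}. The degree $m$ part of $\CS_m$ is spanned by classes of products $up_a$ with $u$ invariant and $a<m$ odd. For these, symmetry of the form and Proposition~\ref{norm} give
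\[ \<p_m,up_a\>=\<up_a,p_m\>=\eps(\partial_u\partial_{p_a}p_m)=0.\]

Next we consider the coproduct. Let $\CD\subseteq\Lambda$ be the subalgebra generated by the $\theta_i$. It is stable under $G$, $\delta$ and all $\partial_{ij}$. By Lemma~\ref{contract}(2), $\Delta$ restricts to a map of complexes $\CD\to\CD\tens\Omega$. Hence $\Delta x_a\in I\tens H$, where $I$ is the image of $H(\CD)$ in $H$. As $G$ acts trivially on $H$, averaging shows that every element of $I$ is represented in $\CD^G$.

We claim that $\CD^G$ is generated by the $p_a$. It is spanned by the sums $\sum\theta_{i_1}^{a_1}\cdots\theta_{i_r}^{a_r}$ over distinct indices $i_1,\dots,i_r$. Such a sum differs from $p_{a_1}\cdots p_{a_r}$ by a combination of similar sums with smaller $r$, so the claim follows by induction on $r$. Thus $I$ agrees with $\CS_m$ in degrees below $m$, and
\[ \Delta\CS_m\subseteq\CS_m\tens H,\qquad\Delta x_m\in x_m\tens1+\CS_m\tens H.\]

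Suppose now that (\ref{relation}) holds. Applying $\Delta$ gives $(\Delta f)(x_m\tens1)\in\CS_m\tens H$. Choose a functional $\phi$ on $H$, supported in the degree of $f$, with $\phi(f)=1$. The only term of $\Delta f$ which survives $\id\tens\phi$ is $1\tens f$. So applying $\id\tens\phi$ gives $\pm x_m\in\CS_m$, a contradiction. \endproof

\subsection{Symmetric groups with a volume form}

For $N\ge6$ the algebra $\Lambda$ is infinite-dimensional \cite{AAHLRV}. For $N=2$ it has basis $1,\theta$ and the cohomology is that of $U(1)$. For $N=3,4,5$ it is known that (\ref{rels}) are defining relations and that the Hilbert series are, respectively,
\begin{equation}\label{hilbert}[2]^2[3],\qquad[2]^2[3]^2[4]^2,\qquad[4]^4[5]^2[6]^4,\end{equation}
where $[m]=1+t+\cdots+t^{m-1}$; see \cite{FK,MS,GG,GHV}, and \cite{Ven} for the passage between the two sign conventions. The top degrees are $4$, $12$ and $40$.

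We also use the classification of braid orbits on tuples of transpositions, which goes back to Clebsch and Hurwitz; see \cite{Klu} for arbitrary products. Regard a tuple as the list of edges of a multigraph on $\{1,\dots,N\}$. Two tuples are in the same braid orbit if and only if their connected components have the same vertex sets, with the same number of edges and the same product on each. We say that a component has {\em type} $(m,k)$ if it has $m\ge2$ vertices and $k$ edges. Its product can be precisely any permutation of the $m$ vertices whose number $c$ of cycles makes $k-m-c+2$ even and nonnegative. In the cases that we need, the numbers of such permutations are
\begin{equation}\label{types}
\begin{array}{c|ccccccc}
\text{type}&(2,k)&(3,2)&(3,3)&(3,4)&(4,3)&(4,4)&(5,4)\\ \hline
\text{products}&1&2&3&3&6&11&24
\end{array}
\end{equation}
For $k\le3$ the possible products of each type form a single conjugacy class.

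\begin{lemma}\label{count} We have $h_2=2$ for $S_3$ and $h_2=3$ for $S_4$ and $S_5$. For $S_5$ we also have $h_3=5$ and $\Ext^{3,4}=0$.
\end{lemma}
\proof A pair has components of type $(2,2)$, $(3,2)$ or $(2,1)+(2,1)$, the last requiring $N\ge4$. A triple in $S_5$ has components of type
\[ (2,3),\quad(3,3),\quad(4,3),\quad(2,2)+(2,1)\quad\text{or}\quad(3,2)+(2,1).\]
Each possibility gives one orbit up to conjugacy, which proves the values of $h_2$ and $h_3$.

Next we count braid orbits on quadruples in $S_5$ using (\ref{types}), this time without conjugating. Those with one nontrivial component, on $2,3,4$ or $5$ vertices, number
\[ 10\cdot1+10\cdot3+5\cdot11+1\cdot24=119.\]
There are $15$ pairs of disjoint transpositions, each with $3$ ways of dividing the four edges between them, which gives $45$ orbits. The types $(3,2)+(2,2)$ and $(3,3)+(2,1)$ give $10(2+3)=50$ orbits. Hence $\dim\Ext^{4,4}=214$.

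On the other hand, the inverse of the Hilbert series (\ref{hilbert}) is $(1-t)^{10}(1+4t^4)$ modulo $t^5$, and its coefficient of $t^4$ is $210+4=214$. As $\Lambda$ is quadratic, (\ref{euler}) identifies this coefficient with $\dim\Ext^{4,4}-\dim\Ext^{3,4}$. Hence $\Ext^{3,4}=0$. \endproof

\begin{theorem}\label{main} For the transposition calculus, the de Rham cohomologies of $S_3$, $S_4$ and $S_5$ are exterior algebras on primitive generators of degrees
\[ (1,3),\qquad(1,3,3,5),\qquad(1,3,3,5,5,7,7,9)\]
respectively. Thus, as graded super-Hopf algebras,
\begin{gather*}
H_\dR(S_3)\cong H^*(U(2)),\qquad H_\dR(S_4)\cong H^*\big(S(U(2)\times U(3))\big),\\
H_\dR(S_5)\cong H^*\big(S(U(4)\times U(5))\big).
\end{gather*}
\end{theorem}
\proof By Theorem~\ref{hopf} we only have to find the degrees of the generators. They are odd and add up to $4$, $12$ and $40$ respectively. We apply Corollary~\ref{low} and Lemma~\ref{count}.

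For $S_3$ we have $n_1=n_2=1$, which accounts for the total. For $S_4$ we have $n_1=1$ and $n_2=2$. The remaining degrees are at least $5$ and add up to $5$, so there is one further generator, of degree $5$.

For $S_5$ we have $n_1=1$, $n_2=2$ and $n_3=2$. The remaining degrees are odd, at least $7$, and add up to $23$. So they are either $7,7,9$ or the single degree $23$. In the second case $H^7_\dR(S_5)$ would be spanned by the product of the generators of degrees $1,3,3$, and would be annihilated by $H^1_\dR(S_5)$. But the class of $p_1p_7$ is nonzero by Theorem~\ref{unitary}. Hence the remaining degrees are $7,7,9$.

Finally, $S(U(a)\times U(b))$ is isogenous to $U(a)\times SU(b)$, whose cohomology has primitive generators of degrees $1,3,\dots,2a-1$ and $3,5,\dots,2b-1$. \endproof

The Lie groups in Theorem~\ref{main} have met the groups $S_3$, $S_4$ and $S_5$ before. Up to isogeny their complexifications are
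\[ GL_2,\qquad GL_2\times SL_3,\qquad GL_4\times SL_5,\]
which act with an open orbit on the spaces
\[ S^3\C^2,\qquad\C^2\tens S^2\C^3,\qquad\C^4\tens\textstyle\bigwedge^2\C^5\]
of dimensions $4$, $12$ and $40$. Modulo the finite kernel of the action, the generic stabilisers are $S_3$, $S_4$ and $S_5$. These are the representations which parametrise field extensions and rings of degree $3$, $4$ and $5$ \cite{WY,Bha}. The quotient of a connected Lie group by a finite subgroup has the same complex cohomology as the group. So Theorem~\ref{main} says equally that, for $N=3,4,5$, the noncommutative de Rham cohomology of $S_N$ is isomorphic to the ordinary cohomology of the complement of the discriminant in the corresponding space. Chang \cite{Cha} has related the same representations to a different invariant of these Nichols algebras, namely $\Ext_\Lambda(\C,\C)$. Our isomorphisms come from comparing degrees of generators, and we have not constructed a natural map of complexes which induces them.

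\end{document}
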